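\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sg}{\bar{\mathfrak{g}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Wg}{\mathscr{W}_k(\bar{\mathfrak{g}})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\lam}{\lambda}
\newcommand{\che}{^{\vee}}
\newcommand{\inv}{^{-1}}
\newcommand{\Sn}{\Sigma^{\natural}}
\newcommand{\Lotimes}{\otimes^{L}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\height}{ht}
\renewcommand{\theenumi}{\roman{enumi}}
\theoremstyle{plain}
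\newtheorem{Th}{Theorem}[subsection]
\newtheorem{MainTh}{Main Theorem}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Ex}[Th]{Example}

\title[The ``$+$'' reduction of highest weight representations]
{The ``$+$'' reduction of arbitrary irreducible highest weight representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the composition multiplicities, and hence the character, of every cohomology group of the quantized Drinfeld-Sokolov ``$+$'' reduction of every irreducible highest weight representation $L(\lam)$ of non-critical level. No dominance, integrality or regularity is required of $\lam$. The answer is read off from Rouquier complexes of the integral Weyl group. For regular $\lam$ we show that the cohomology vanishes exactly when its Euler-Poincar\'e class does, which is a condition on Kazhdan-Lusztig polynomials, and we show that this fails for singular $\lam$. We also find all regular non-degenerate $\lam$ whose reduction is irreducible.
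\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is Main Theorem 2 of T. Arakawa's work \cite{A07} on principal $\mathscr{W}$-algebras. We remove its hypothesis on the integral roots of the highest weight.

\smallskip

Let $\sg$ be a complex simple Lie algebra with positive roots $\bar\Delta_+$, and let $\g$ be its affinization. Fix a level $k$ with $\kappa:=k+h\che\ne 0$. The irreducible highest weight representations $\bL(\gamma_{\bar\lam})$ of the $\mathscr{W}$-algebra $\Wg$ are indexed by the central characters $\gamma_{\bar\lam}$ of $\sg$. Two reduction functors $H^{\bullet}_+$ and $H^{\bullet}_-$ lead from the category $\BGG_k$ of $\g$ to $\Wg$-modules \cite{FF,FKW}. The first is the one which defines $\Wg$.

The ``$-$'' reduction is completely understood: by \cite[Main Theorem 1]{A07} it is exact, and it takes each irreducible module $L(\lam)$ to an irreducible module or to zero. For the ``$+$'' reduction two sets of positive roots intervene:
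\begin{align*}
I&=\{-\beta+n\delta;\ \beta\in\bar\Delta_+,\ 1\le n<\height\beta\},&
I_0&=\{-\beta+(\height\beta)\delta;\ \beta\in\bar\Delta_+\}.
\end{align*}
If no root in $I\cup I_0$ is $\lam$-integral, then $H_+^{\bullet}(L(\lam))$ is irreducible and lies in degree zero (\cite{A04}, \cite[Main Theorem 2]{A07}). The case $\sg=\mathfrak{sl}_2$ is settled in \cite{A05}, and the vanishing outside degree zero for $\sg$-integrable modules in \cite{A15}.

The strongest result that we know of is due to G. Dhillon \cite{D}. He expressed $H_+^\bullet$ as $H_-^\bullet$ composed with intertwining functors, bounded its amplitude on each block, and computed $H_+^\bullet(L(\lam))$ for regular dominant $\lam$. This proves the conjecture of \cite{FKW} on admissible weights. On these modules the relevant intertwining functor is a shift, and he points out that its action on other modules is difficult to calculate. Our aim is to treat all $\lam$.

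\smallskip

Let $\lam$ be any weight of level $k$. Let $\Delta(\lam)$ be the set of its integral real roots, $\Delta_+(\lam)$ the positive ones, and $(W,S)$ the integral Weyl group, with simple roots $\alpha_s$. We distinguish two cases.
\begin{itemize}
\item[$(+)$] $\kappa\notin\Q_{<0}$. Then $\nu$ denotes the dominant element of $W(\lam+\rho)$, and \emph{extremal} means longest.
\item[$(-)$] $\kappa\in\Q_{<0}$. Then $\nu$ denotes the anti-dominant element of $W(\lam+\rho)$, and \emph{extremal} means shortest.
\end{itemize}
The stabilizer $W_0$ of $\nu$ is a finite standard parabolic subgroup, and $\lam$ is \emph{regular} if $W_0=\{1\}$. Write
\[
\lam+\rho=y\nu,\qquad y\text{ extremal in }yW_0 .
\]
The position of the reduction relative to $\Delta(\lam)$ is recorded by $w\in W$ and $J\subset S$, defined by
\[
\Delta_+(\lam)\cap w(-\Delta_+(\lam))=I\cap\Delta(\lam),\qquad
J=\{s\in S;\ w\alpha_s\in I_0\}.
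\]
(See Section \ref{ss:minus} for the existence of $w$.) Put $\ell=\ell(w)$, and let $Z$ be the set of $z\in W$ which are extremal in $W_JzW_0$. For a weight $\mu$ of level $\kappa$ set
\[
\bL[\mu]=\bL(\gamma_{\bar\mu-\bar\rho-\kappa\bar\rho\che}).
\]

Let $B_x$, $x\in W$, be the indecomposable Soergel bimodules over the polynomial ring $R$. Let $C_s=[R(-1)\to B_s]$, with $B_s$ in degree $0$, and let $C_x$ be the tensor product of the $C_s$ along a reduced expression of $x$. A bounded complex $X$ of Soergel bimodules is homotopy equivalent to a unique minimal complex. We write $[X:B_z(m)]_n$ for the number of summands $B_z(m)$ in cohomological degree $n$ of that minimal complex.

\begin{MainTh}\label{M1}
Let $\lam$ be any weight of non-critical level and let $i\in\Z$. The homogeneous subspaces of $H^i_+(L(\lam))$ are finite-dimensional. Its local composition factors are among the mutually non-isomorphic modules $\bL[wz\nu]$, $z\in Z$, and the multiplicity of $\bL[wz\nu]$ is
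\begin{equation}\label{eq:m}
m^i_{y,z}:=
\begin{cases}
\sum_{m\in\Z}\,[C_wB_z:B_y(m)]_i&\text{in case $(+)$},\\[3pt]
\sum_{m\in\Z}\,[C_{w\inv}B_y:B_z(m)]_{i+m}&\text{in case $(-)$}.
\end{cases}
\end{equation}
In particular $\ch H^i_+(L(\lam))=\sum_{z\in Z}m^i_{y,z}\ch\bL[wz\nu]$.
\end{MainTh}

Each $m^i_{y,z}$ is obtained by a finite computation in linear algebra, and $\ch\bL[\mu]$ is known from \cite[Theorem 7.7.1]{A07}. The hypothesis of \cite[Main Theorem 2]{A07} says that $w=1$ and $J=\emptyset$. The regular dominant weights treated in \cite{D} are those with $y=1$ in case $(+)$.

In general the cohomology is spread over several degrees, so the Euler-Poincar\'e principle of \cite{FKW} does not determine it. For regular weights it does nevertheless detect its vanishing. For regular $\lam$ write
\[
\ch L(\lam)=\sum_{x\in W}n_y(x)\ch M(x\nu-\rho).
\]
By \cite[Theorem 1.1]{KT2}, $(-1)^{\ell(x)-\ell(y)}n_y(x)$ equals $Q_{y,x}(1)$ in case $(+)$ and $P_{x,y}(1)$ in case $(-)$. Here $P$ and $Q$ are the Kazhdan-Lusztig and the inverse Kazhdan-Lusztig polynomials.

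\begin{MainTh}\label{M2}
Let $\lam$ be regular and of non-critical level.
\begin{enumerate}
\item The following conditions are equivalent.
\begin{itemize}
\item[(a)] $H^i_+(L(\lam))=0$ for all $i$.
\item[(b)] $\sum_i(-1)^i[H^i_+(L(\lam)):\bL]=0$ for every irreducible $\bL$.
\item[(c)] $\sum_{u\in W_J}n_y(wux)=0$ for all $x\in W$.
\end{itemize}
\item Suppose that $\lam$ is non-degenerate, in the sense that $J=\emptyset$. Then $\bigoplus_iH^i_+(L(\lam))$ is irreducible if and only if $\langle\lam+\rho,\alpha_s\che\rangle>0$ for all $s\in S$ with $s\le w$. In that case it is $\bL[w(\lam+\rho)]$, placed in degree $-\ell$.
\end{enumerate}
\end{MainTh}

Regularity cannot be omitted from (i). Example \ref{Ex:sing} gives a singular dominant weight of $\widehat{\mathfrak{sl}}_4$ for which $H^0_+(L(\lam))\cong H^{-1}_+(L(\lam))\neq0$ and all other cohomology vanishes. We make no claim about the critical level.

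\smallskip

Several ideas in the proofs come from earlier work. Theorem \ref{Th:twist} is an algebraic form of the factorization in \cite{D}, written with Arkhipov's twisting functors \cite{Ark,AS}. For finite-dimensional Lie algebras, the description of twisting by traces of projectives is in \cite{KM}, and the comparison of braid group actions on $\BGG$ with complexes of bimodules is in \cite{R}. The parity statements behind Main Theorem \ref{M2} (i) are parabolic variants of the positivity theorems of \cite{DL,GH,G}, and the two-sided estimate in Proposition \ref{Pro:linear} is the one used in \cite{G} for Mikado braids.

\smallskip

Section \ref{s:pre} collects the results that we quote. Section \ref{s:twist} relates the two reductions by twisting functors, and Section \ref{s:block} describes these functors in terms of the abelian category alone. Main Theorem \ref{M1} is proved in Section \ref{s:M1}. Section \ref{s:M2} contains the proof of Main Theorem \ref{M2} and examples.

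\medskip
\noindent{\em Notation.} We work over $\C$. Notation for $\g$ and for the BRST complex which is not explained here is that of \cite{A07}, except that $\widehat W$ is the Weyl group of $\g$.

\section{Blocks and Soergel Bimodules}\label{s:pre}

\subsection{The Categories $\A_\Sigma$}
A \emph{positive system} is a set of roots $\Sigma=x\Delta_+$ with $x\in\widehat W$. Put $\rho_\Sigma=x\rho$. Let $M_\Sigma(\mu)$ and $L_\Sigma(\mu)$ be the Verma module and the irreducible module with highest weight $\mu-\rho_\Sigma$ relative to $\Sigma$.

Let $\A_\Sigma$ be the category of $\g$-modules which are unions of submodules from the category $\BGG$ for $\Sigma$, and whose irreducible subquotients have the form $L_\Sigma(\mu)$, $\mu\in W\nu$. As the level is non-critical, this is a block of $\BGG$ enlarged by direct limits. Its objects are exactly the quotients of direct sums of weight modules having finite filtrations by the $M_\Sigma(\mu)$, $\mu\in W\nu$. In case $(-)$ these Verma modules have finite length.

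There is a unique $w_\Sigma\in W$ with $w_\Sigma\Delta_+(\lam)=\Sigma\cap\Delta(\lam)$. Indeed, let $\gamma$ be a simple root of $\Sigma$ and $\Sigma'=s_\gamma\Sigma$. Then
\begin{equation}\label{eq:wS}
w_{\Sigma'}=w_\Sigma\ \text{ if }\gamma\notin\Delta(\lam),\qquad
w_{\Sigma'}=w_\Sigma s\ \text{ if }\gamma=w_\Sigma\alpha_s,\ s\in S,
\end{equation}
and these cases are exhaustive. We \emph{label} the irreducible objects of $\A_\Sigma$ by $L_x^\Sigma=L_\Sigma(w_\Sigma x\nu)$. For $\Sigma=\Delta_+$ we write $\A$ and $L_x$, so that $L(\lam)=L_y$.

An object is \emph{$s$-finite} if all its irreducible subquotients $L^\Sigma_x$ satisfy $\langle x\nu,\alpha_s\che\rangle>0$. For regular $\nu$ this means $sx>x$ in case $(+)$ and $sx<x$ in case $(-)$. If $\gamma=w_\Sigma\alpha_s$ is a simple root of $\Sigma$, then $s$-finite is the same as integrable for the $\mathfrak{sl}_2$ attached to $\gamma$.

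\subsection{Rouquier Complexes}\label{ss:Rou}
Choose a Kac-Moody algebra with Weyl group $(W,S)$ which is either of finite type or a direct sum of untwisted affine algebras. Let $R$ be the ring of polynomial functions on its Cartan subalgebra, with linear functions in degree $2$. We normalize $B_x$ to be self-dual, so that $B_s=R\otimes_{R^s}R(1)$, and we write tensor products over $R$ by juxtaposition. Put $C'_s=[B_s\to R(1)]$, with $B_s$ in degree $0$, and define $C'_x$ in the same way as $C_x$.

A complex is \emph{linear} if its minimal complex has, for each $n$, only summands $B_x(n)$ in degree $n$. We use the following facts and their right-handed versions (\cite{S2}, \cite{R}, \cite[\S\S3, 6]{EW}).
\begin{itemize}
\item[(S1)] There are no non-zero maps $B_x\to B_z(m)$ for $m<0$, and for $m=0$ there are only the scalars when $x=z$. The bimodule $B_x$ lives in degrees congruent to $\ell(x)$ modulo $2$. Forgetting the grading, its class in $\Z[W]$ is $b_x=\sum_uP_{u,x}(1)u$.
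\item[(S2)] If $sx>x$ then $B_sB_x\cong\bigoplus_{sz<z}B_z^{\oplus\mu(x,z)}$, where $\mu$ is the symmetrized Kazhdan-Lusztig $\mu$-function. If $sx<x$ then $B_sB_x\cong B_x(1)\oplus B_x(-1)$, $C_sB_x\simeq B_x(1)$ and $C'_sB_x\simeq B_x(-1)$.
\item[(S3)] Up to homotopy, $C_x$ and $C'_x$ do not depend on the reduced expression. They are linear. Their minimal complexes have $B_x$ in degree $0$, and otherwise involve only $B_u$ with $u<x$. The class of each is $x\in\Z[W]$.
\end{itemize}
Let $\mathcal P$ be the category whose objects $\overline B$ are the Soergel bimodules, with morphisms $\C\otimes_R\bigoplus_m\Hom(B,B'(m))$, formed with the left action of $R$.

\subsection{Known Results on Blocks}

\begin{Th}[Soergel \cite{S1}, Fiebig \cite{F1,F2,F3}]\label{Th:plus}
In case $(+)$, with $\nu$ regular, the category of finitely generated projective objects of $\A$ is equivalent to $\mathcal P$. The projective cover of $L_x$ corresponds to $\overline{B_x}$.
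\end{Th}

Here \cite{F1} reduces the statement to an integral block of the Kac-Moody algebra chosen above, \cite{F2} identifies the deformed projectives with Braden-MacPherson sheaves, and \cite{F3} identifies those with Soergel bimodules.

Let $G\supset B$ be the corresponding Kac-Moody group and Borel subgroup. Let $X=B\backslash G$ be the flag ind-variety, with Schubert cells $X_x=B\backslash BxB$ and intersection complexes $\IC_x$.

\begin{Th}[\cite{F1} with \cite{KT1} and {\cite[Theorem 5.5]{FG}}]\label{Th:neg}
In case $(-)$, with $\nu$ regular, the category of objects of finite length in $\A$ is equivalent to the category of Schubert-constructible perverse sheaves on $X$ supported on finitely many cells. The module $L_x$ corresponds to $\IC_x$.
\end{Th}

\begin{Th}[Kashiwara and Tanisaki {\cite[\S3]{KT2}}]\label{Th:transl}
Let $\nu_1,\nu_2$ be weights of non-zero level, both dominant or both anti-dominant for their integral roots. Suppose that $\nu_2-\nu_1$ is $\widehat W$-conjugate to a dominant integral weight $\Lambda$, and that the stabilizers in the integral Weyl group satisfy $W_1\subset W_2$. Let $\Theta$ be the functor $L(\Lambda)\otimes{}$ followed by projection to the block of $\nu_2-\rho$. For $x$ extremal in $xW_1$, the module $\Theta L(x\nu_1-\rho)$ is $L(x\nu_2-\rho)$ if $x$ is extremal in $xW_2$, and is zero otherwise.
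\end{Th}

\section{The Functor $H_+^\bullet$ and Twisting Functors}\label{s:twist}

\subsection{A Positive System on Which $H_+^\bullet$ Is Exact}\label{ss:minus}
Recall that $H^\bullet_+(M)$ is the cohomology of $(M\otimes\F,Q_+)$, where $\F$ is the fermionic Fock space. This makes sense for every smooth $\g$-module $M$ of level $k$, and it is graded by $\xi=\mathbf D+\bar\rho\che$. Only finitely many of the fermionic creation operators have non-negative $\xi$-degree. So the eigenvalues of $\xi$ on $\F$ are bounded above.

Put $N=|I|$ and $\Sn=(\Delta_+\setminus I)\cup(-I)$. The roots vanishing on $\xi$ are those in $\pm I_0$, and $\Sn$ consists of $I_0$ and the roots positive on $\xi$. It is a positive system, cut out by a small perturbation of $\xi$ towards the fundamental chamber. We fix a chain
\begin{equation}\label{eq:chain}
\Delta_+=\Sigma_0,\ \Sigma_1,\ \dots,\ \Sigma_N=\Sn,\qquad \Sigma_j=s_{\gamma_j}\Sigma_{j-1},
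\end{equation}
where $\gamma_j$ is a simple root of $\Sigma_{j-1}$ and $\gamma_1,\dots,\gamma_N$ enumerate $I$. The element $w$ of the Introduction is $w_{\Sn}$. By \eqref{eq:wS}, the integral $\gamma_j$, taken in order, give a reduced expression $w=s_1\cdots s_\ell$. Since $I_0\subset\Delta_+$, we have
\begin{equation}\label{eq:wmin}
ws>w\qquad\text{for all }s\in J .
\end{equation}

\begin{Pro}\label{Pro:H}
Put $\bH=H_+^{-N}$. For $M\in\A_{\Sn}$ we have $H^i_+(M)=0$ unless $i=-N$, so $\bH$ is exact on $\A_{\Sn}$. For $z$ extremal in $zW_0$,
\[
\bH(L_z^{\Sn})\cong\bL[wz\nu]\ \text{ if }z\in Z,\qquad \bH(L_z^{\Sn})=0\ \text{ otherwise}.
\]
The modules $\bL[wz\nu]$, $z\in Z$, are mutually non-isomorphic.
\end{Pro}

\begin{proof}
In \cite[\S6.5]{A07} the ``$-$'' complex, with its action of $\Wg$, is obtained from the ``$+$'' complex by an automorphism $\varphi$ of the currents and the fermions. On the currents,
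\[
\varphi(J_\alpha(n))=-J_{-\alpha}(n+\height\alpha),\qquad \varphi(h)=-h+(\bar\rho\che|h)K\quad(h\in\bar{\mathfrak h}).
\]
We extend $\varphi$ to $\g$. It carries $\Sn$ to $\Delta_+$ and $I_0$ to $\bar\Delta_+$. The Clifford module $\varphi^*\F$ is isomorphic to $\F$. Its vacuum corresponds to $\prod\psi_\beta(-n)\mathbf 1$, the product over $-\beta+n\delta\in I$, which has cohomological degree $-N$. Hence
\[
H_+^{i-N}(\varphi^*M)\cong H^i_-(M)
\]
as $\Wg$-modules. The vanishing now follows from \cite[Theorem 7.6.1]{A07} by passing to direct limits.

We have $\varphi^*L(\lam')=L_{\Sn}(\mu)$ with $\mu=(\lam'+\rho)\circ\varphi$, and $\bar\mu-\kappa\bar\rho\che=-(\bar\lam'+\bar\rho)$. So \cite[Theorem 7.6.3]{A07} says that $\bH(L_{\Sn}(\mu))$ is $\bL[\mu]$ if $\langle\mu,\beta\che\rangle\notin\Z_{>0}$ for all $\beta\in I_0$, and is zero otherwise. As $\xi$ is non-negative on $\Sn$, the set $I_0\cap\Delta(\lam)$ is the positive system with simple roots $w\alpha_s$, $s\in J$. For $\mu=wz\nu$ the condition therefore reads $\langle z\nu,\alpha_s\che\rangle\le0$ for $s\in J$. For $z$ extremal in $zW_0$, this means $z\in Z$.

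Finally, let $\mu,\mu'\in W\nu$ satisfy this condition, with $\bL[\mu]\cong\bL[\mu']$. Then $t_{-\bar\rho\che}\mu$ and $t_{-\bar\rho\che}\mu'$ are conjugate modulo $\C\delta$ under the Weyl group of $\sg$. They have equal norms and non-zero level, so they are conjugate. Their difference lies in the root lattice, so they are conjugate under their integral Weyl group in $\sg$. Both are anti-dominant for $t_{-\bar\rho\che}I_0=-\bar\Delta_+$. Hence $\mu=\mu'$.
\end{proof}

\subsection{Twisting Functors}\label{ss:T}
Let $\gamma$ be a simple root of a positive system $\Sigma$, and $\Sigma'=s_\gamma\Sigma$. Let $(e,h,f)$ be the $\mathfrak{sl}_2$-triple of $\gamma$, let $\s$ be spanned by $e$, $f$ and the Cartan subalgebra, and let $\p$ be the minimal parabolic subalgebra for $\Sigma$ with Levi factor $\s$. Since $\ad f$ is locally nilpotent, the powers of $f$ form an Ore set in $U(\g)$. For a $\g$-module $M$ we obtain the $\g$-modules
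\[
M_f=\C[f,f\inv]\otimes_{\C[f]}M,\qquad \T M=\operatorname{coker}(M\to M_f).
\]
If $M$ is smooth then so is $M_f$. The functor $\T$ is right exact, and it is exact on $f$-torsion-free modules.

Localization commutes with induction from $\p$. So $\T M_\Sigma(\mu)$ is induced from an $\s$-module with the weights $\mu-\rho_\Sigma+j\gamma$, $j\ge1$, each of multiplicity one. Therefore
\begin{equation}\label{eq:TVerma}
\ch\T M_\Sigma(\mu)=\ch M_{\Sigma'}(\mu),\qquad
\T M_\Sigma(\mu)\cong M_{\Sigma'}(\mu)\ \text{ if }\langle\mu,\gamma\che\rangle\notin\Z .
\end{equation}
It follows that $\T$ maps $\A_\Sigma$ to $\A_{\Sigma'}$. Every object of $\A_\Sigma$ is a quotient of a torsion-free one, and submodules of torsion-free modules are torsion-free. So there is a derived functor $L\T:D^b(\A_\Sigma)\to D^b(\A_{\Sigma'})$, and $L_1\T M$ is the $f$-torsion of $M$. Let
\[
\bT:D^b(\A)\to D^b(\A_{\Sn})
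\]
be the composite of these functors along \eqref{eq:chain}. In case $(-)$ it preserves finite length.

\begin{Lem}\label{Lem:acyclic}
If $\gamma\in I$, then $H^\bullet_+(M_f)=0$ for every smooth module $M$ of level $k$.
\end{Lem}

\begin{proof}
Write $\gamma=-\beta+n\delta$, so that we may take $f=J_\beta(-n)$. As $\height\beta\geq 2$, the character of the reduction vanishes on $f$. By \cite[Lemma 4.8.2]{A07},
\[
[Q_+,\psi_\beta(-n)]=f\otimes1+1\otimes f',
\]
where $f'$ is an operator on $\F$ of $\xi$-degree $\height\beta-n>0$. Thus $f'$ is locally nilpotent, and the right-hand side is invertible on $M_f\otimes\F$. It is also homotopic to zero.
\end{proof}

\begin{Th}[cf.\ \cite{D}]\label{Th:twist}
For $M\in\A$ there are isomorphisms of $\Wg$-modules $H^i_+(M)\cong\bH(H^i(\bT M))$.
\end{Th}

\begin{proof}
For a bounded complex $Y$ of smooth modules let $H^\bullet_+(Y)$ be the cohomology of the total complex of $Y\otimes\F$. It is invariant under quasi-isomorphisms. If the terms of $Y$ are $f$-torsion-free, then Lemma \ref{Lem:acyclic} and the sequence $0\to Y\to Y_f\to\T Y\to0$ give $H^i_+(Y)\cong H^{i-1}_+(\T Y)$. After $N$ steps, $H^i_+(M)\cong H_+^{i-N}(\bT M)$. Now apply Proposition \ref{Pro:H}.
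\end{proof}

\section{Twisting Functors on a Regular Block}\label{s:block}

We keep the notation of Section \ref{ss:T}, and assume that $\nu$ is regular.

\subsection{Non-Integral Roots}

\begin{Pro}\label{Pro:nonint}
If $\gamma\notin\Delta(\lam)$, then $\T:\A_\Sigma\to\A_{\Sigma'}$ is an equivalence which preserves labels.
\end{Pro}

\begin{proof}
For $\fa=\s$ or $\g$, consider weight $\fa$-modules on which $h$ has no integral eigenvalue. Let $\mathcal C_e(\fa)$ and $\mathcal C_f(\fa)$ consist of those on which $e$, respectively $f$, is locally nilpotent. The functor $\T:\mathcal C_e(\fa)\to\mathcal C_f(\fa)$ has a right adjoint. It sends $M'$ to the span of the $e$-nilpotent weight vectors in
\[
\Hom_{U(\fa)}(U(\fa)_f/U(\fa),M')=\Hom_{\C[f]}(\C[f,f\inv]/\C[f],M').
\]
Both functors, and the unit and counit, commute with restriction from $\g$ to $\s$. For $\fa=\s$ the two categories are semisimple, their simple objects are the highest, respectively lowest, weight Verma modules, and $\T$ matches these bijectively. So the unit and counit are isomorphisms for $\s$, and hence for $\g$.

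By \eqref{eq:TVerma}, this equivalence sends $M_\Sigma(\mu)$ to $M_{\Sigma'}(\mu)$. It therefore matches $\A_\Sigma$ with $\A_{\Sigma'}$ and $L_\Sigma(\mu)$ with $L_{\Sigma'}(\mu)$. Now use \eqref{eq:wS}.
\end{proof}

\subsection{Integral Roots}
Let $\gamma=w_\Sigma\alpha_s$. Let $\sigma$ be the automorphism of $\g$ given by the element $\dot s=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of the group $SL_2$ attached to $\gamma$. By \eqref{eq:wS}, $\sigma^*:\A_\Sigma\to\A_{\Sigma'}$ is an equivalence which preserves labels.

\begin{Lem}\label{Lem:res}
Let $M$ be a weight module over $\s$ or $\g$ on which $e$ is locally nilpotent and $h$ has integral eigenvalues. There is a natural homomorphism $r_M:\T M\to\sigma^*M$, compatible with restriction to $\s$. If $M$ is projective in the category $\BGG$ of $\s$, then $r_M$ is injective with integrable cokernel.
\end{Lem}

\begin{proof}
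Let an element $a$ of the Lie algebra act on $M[\zeta]$ by $a_\zeta=\exp(-\zeta\ad f)a$. This action commutes with $\partial=d/d\zeta+f$. The map $\zeta^jv\mapsto(-1)^jj!\,f^{-j-1}v$ induces an isomorphism
\[
M[\zeta]/\partial M[\zeta]\cong\T M .
\]
Bijectivity need only be checked for $M=\C[f]$, and equivariance follows from the rule $a\,p(f)=\sum_j p^{(j)}(f)(-\ad f)^j(a)/j!$.

In $SL_2$ we have $\dot s\exp(\zeta f)=\exp(-f/\zeta)\,\zeta^{h}\exp(e/\zeta)$. The right-hand side defines an operator $g(\zeta):M\to M((\zeta\inv))$. The identity in $SL_2$ gives
\[
g(\zeta)a_\zeta=\sigma(a)g(\zeta),\qquad \tfrac{d}{d\zeta}\bigl(g(\zeta)p\bigr)=g(\zeta)\partial p\quad(p\in M[\zeta]).
\]
Thus taking the coefficient of $\zeta\inv$ in $g(\zeta)p$ defines a homomorphism $r_M$.

Let $M$ be a Verma module over $\s$, generated by $v$ with $hv=cv$ and $c\ge-1$. The classes of $\zeta^jv$, $j\geq0$, form a basis of $\T M$, and
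\[
r_M(\zeta^jv)=(-f)^{j+c+1}v/(j+c+1)!\,.
\]
So $r_M$ is injective with finite-dimensional cokernel. If $V$ is a finite-dimensional $\s$-module, then $\exp(\zeta f)\otimes1$ identifies $\T(V\otimes M)$ with $V\otimes\T M$, and $r_{V\otimes M}$ with $\dot s\otimes r_M$. Every indecomposable projective with integral $h$-eigenvalues is a summand of such a $V\otimes M$.
\end{proof}

For an object $M$ let $M^s$ be the smallest submodule with $s$-finite quotient. For a bounded complex $Y$ choose a projective resolution $P^\bullet\to Y$ and put
\[
\tau_sY=(P^\bullet)^s .
\]
In case $(+)$ the resolution is taken in $\A_\Sigma$. In case $(-)$ we consider only complexes of finite length. We then take the resolution in the category of finite length objects with labels in $\Gamma$, where $\Gamma\subset W$ is a finite lower set for the Bruhat order, with $s\Gamma=\Gamma$, which contains the labels occurring in $Y$. (It will turn out in Section \ref{ss:neg} that the choice of $\Gamma$ is immaterial.) The point of this definition is that $\tau_s$ commutes with every equivalence that preserves labels.

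\begin{Pro}\label{Pro:int}
We have $L\T\,Y\cong\sigma^*\tau_sY$, for a suitable $\Gamma$ in case $(-)$.
\end{Pro}

\begin{proof}
Define the degree of a weight $\mu$ as the sum of the coefficients in $\mu-\lam$ of the simple roots of $\Sigma$ other than $\gamma$. Let $\A^{\le d}\subset\A_\Sigma$ consist of the modules whose weights have degree at most $d$. In case $(+)$ this is all of $\A_\Sigma$ for large $d$. In case $(-)$ it is defined by a lower set $\Gamma$ with $s\Gamma=\Gamma$, and these sets exhaust $W$. They are finite, because $W\nu$ has a least element and meets each $\gamma$-string in at most two points.

Let $E$ be an indecomposable projective of the category $\BGG$ of $\s$, with weights in $\lam+\Z\Delta$. Let $\tilde E$ be the quotient of $U(\p)\otimes_{U(\s)}E$ by its part of degree $>d$. Then
\[
\Hom_\g(U(\g)\otimes_{U(\p)}\tilde E,M)=\Hom_\s(E,M)\qquad(M\in\A^{\le d}).
\]
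So the block components of the modules $U(\g)\otimes_{U(\p)}\tilde E$ are projective generators of $\A^{\le d}$. Over $\s$, the module $U(\g)\otimes_{U(\p)}\tilde E$ is a direct sum of modules $V\otimes E$ with $V$ finite-dimensional.

Hence every projective $P$ of $\A^{\le d}$ is $f$-torsion-free, and $r_P$ is injective with integrable cokernel by Lemma \ref{Lem:res}. Since $f$ acts surjectively on $\T P$, the module $\T P$ has no non-zero integrable quotient. Thus $r_P$ is a natural isomorphism $\T P\cong\sigma^*P^s$.
\end{proof}

Propositions \ref{Pro:nonint} and \ref{Pro:int}, applied along the chain \eqref{eq:chain}, give the following.

\begin{Th}\label{Th:tau}
For regular $\nu$ and all $y,z\in W$,
\[
[H^i(\bT L_y):L_z^{\Sn}]=[H^i(\tau_{s_\ell}\cdots\tau_{s_1}L_y):L_z].
\]
\end{Th}

\section{Proof of Main Theorem \ref{M1}}\label{s:M1}

Formula \eqref{eq:m} defines $m^i_{y,z}$ for all $y,z\in W$. We shall prove that
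\begin{equation}\label{eq:goal}
[H^i(\bT L_y):L_z^{\Sn}]=m^i_{y,z}
\end{equation}
whenever $y$ and $z$ are extremal in $yW_0$ and $zW_0$.

\subsection{Regular Weights in Case $(+)$}\label{ss:pos}
By Theorem \ref{Th:plus}, $\A$ is the category of modules over the algebra $A=\bigoplus_{x,z}\Hom_{\mathcal P}(\overline{B_x},\overline{B_z})^{\mathrm{op}}$. It has local units $1_x$, and $\overline{B_x}=A1_x$.

\begin{Lem}\label{Lem:tauC}
For a bounded complex $Y$ of Soergel bimodules, $\tau_s\overline Y\cong\overline{C_sY}$.
\end{Lem}

\begin{proof}
It suffices to show that, for each Soergel bimodule $B'$, the maps $R(-1)\to B_s\to R(1)$ induce an exact sequence
\begin{equation}\label{eq:four}
0\to\overline{B'}\to\overline{B_sB'}\to\overline{B'}\to\overline{B'}/\overline{B'}^{\,s}\to0 .
\end{equation}
The module $\overline{B_sB'}$ is a sum of projectives $\overline{B_z}$ with $sz<z$, so it has no non-zero $s$-finite quotient. Hence we need only exactness at the first two places, and that the cokernel of the second map is $s$-finite.

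Let $B'=R$, and write $M_x=M(x\nu-\rho)$. Then $\overline R=M_1$, and there is an exact sequence $0\to M_1\to\overline{B_s}\to M_s\to0$. The spaces of morphisms between $\overline R$ and $\overline{B_s}$ are one-dimensional in both directions, and are spanned by our two maps. Moreover $M_s\subset M_1$, and the quotient is $s$-finite since $P_{1,z}=P_{s,z}$ when $sz<z$. This settles the case $B'=R$.

For general $B'$, right tensor product with $B'$ is an endofunctor of $\mathcal P$, and it has an adjoint of the same form. Its extension to $\A$ is given by precomposition with the adjoint, so it is exact. It preserves $s$-finite modules, since the class of direct sums of shifts of the $B_z$ with $sz<z$ is stable under right tensor products. Applying this functor to \eqref{eq:four} for $R$ gives the claim for $B'$.
\end{proof}

Let $A_s$ be the ideal of $A$ generated by the $1_z$ with $sz<z$. For projective $P$ we have $P^s=A_s\otimes_AP$, so $\tau_s=A_s\Lotimes_A{}$. By Theorem \ref{Th:tau}, the left-hand side of \eqref{eq:goal} is
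\[
\dim H^i\bigl(1_zA_{s_\ell}\Lotimes_A\cdots\Lotimes_AA_{s_1}\Lotimes_AL_y\bigr).
\]
Duality of Soergel bimodules gives an anti-automorphism of $A$ which fixes each $1_x$, and hence preserves each $A_s$. It turns the complex of right modules $1_zA_{s_\ell}\Lotimes\cdots\Lotimes A_{s_1}$ into the complex of left modules
\[
A_{s_1}\Lotimes\cdots\Lotimes A_{s_\ell}1_z=\tau_{s_1}\cdots\tau_{s_\ell}\overline{B_z}\cong\overline{C_wB_z},
\]
by Lemma \ref{Lem:tauC}. By (S1), the image in $\mathcal P$ of a minimal complex has its differentials in the radical. They vanish on tensoring with $L_y$, and what is left counts the summands $B_y(m)$. This proves \eqref{eq:goal} in this case.

The same argument shows that there is a cohomological functor $h_y^\bullet$, from the homotopy category of Soergel bimodules to vector spaces, with
\begin{equation}\label{eq:hy}
\dim h_y^i(Y)=\sum_m\,[Y:B_y(m)]_i .
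\end{equation}

\subsection{Regular Weights in Case $(-)$}\label{ss:neg}
We use Theorem \ref{Th:neg}. Let $\nabla_x$ be the $*$-extension of $\C[\ell(x)]$ from $X_x$, let $\star$ denote convolution, and let $\pi_s:X\to P_s\backslash G$ be the $\mathbb P^1$-fibration attached to $s$.

\begin{Lem}\label{Lem:tauN}
We have $\tau_sY\cong\nabla_s\star Y$, for any permitted choice of $\Gamma$.
\end{Lem}

\begin{proof}
Let $X_\Gamma$ be the union of the cells indexed by $\Gamma$. On $X_\Gamma$ and on $\pi_s(X_\Gamma)$, the Schubert-constructible derived category is the bounded derived category of its perverse sheaves \cite[Corollary 3.3.2]{BGS}. The functor $\pi_s^![-1]$ is $t$-exact, and identifies the perverse sheaves on $\pi_s(X_\Gamma)$ with the $s$-finite ones on $X_\Gamma$. By \cite[Appendix]{Be} it is the derived functor of this inclusion.

Its left adjoint $\pi_{s!}[1]$ is therefore the derived functor of $M\mapsto M/M^s$. So the cone of the unit $Y\to\pi_s^!\pi_{s!}Y$ is $\tau_sY[1]$. On the other hand $\pi_s^!\pi_{s!}Y=\IC_s\star Y[1]$, and the exact sequence
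\begin{equation}\label{eq:nabla}
0\to\IC_s\to\nabla_s\to\IC_1\to0
\end{equation}
shows that this cone is $\nabla_s\star Y[1]$.
\end{proof}

Thus the left-hand side of \eqref{eq:goal} is the multiplicity of $\IC_z$ in the perverse cohomology ${}^pH^i(\nabla_{s_\ell}\star\cdots\star\nabla_{s_1}\star\IC_y)$. We may compute it in the $B$-equivariant category. There, equivariant cohomology is a monoidal equivalence from semisimple complexes to Soergel bimodules, with $\IC_x[m]\mapsto B_x(m)$; see \cite[\S3]{BY}. The class $\IC_1[-1]\to\IC_s$ of \eqref{eq:nabla} goes to the differential of $C_s$, up to a non-zero scalar.

Convolving the filtrations \eqref{eq:nabla} gives a filtration of our object. Its $p$-th graded piece is the term of degree $-p$ of $C_{s_\ell}\cdots C_{s_1}B_y$, shifted by $[p]$, and its connecting maps are the differentials of that complex. Now \eqref{eq:nabla} is the weight filtration of the mixed Hodge module $\nabla_s$, with weights $1$ and $2$, and convolution preserves purity \cite{Sa}. So the $p$-th graded piece is pure of weight $c+p$, for a constant $c$. In the spectral sequence
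\[
E_1^{-p,q}={}^pH^{q-p}(\mathrm{gr}_p)
\]
the row $q$ is pure of weight $c+q$. Hence the sequence degenerates at $E_2$.

A summand $B_z(m)$ in degree $n$ contributes $\IC_z$ to $E_1^{n,-m}$. The differential $d_1$ consists of the components $B_z(m)\to B_z(m)$ of the differential of the complex. Passing to $E_2$ therefore cancels the same summands as passing to the minimal complex. A surviving summand contributes to ${}^pH^{n-m}$. This proves \eqref{eq:goal} in this case.

\subsection{Singular Weights}
Let $\nu_1,\nu_2$ and $\Theta$ be as in Theorem \ref{Th:transl}. The two weights have the same integral roots, hence the same $w$. The module $V=L(\Lambda)$ is integrable, so it is a highest weight module for every positive system. Thus Theorem \ref{Th:transl} holds for $\Sn$ as well as for $\Delta_+$.

Since $f$ is locally nilpotent on $V$, we have $(V\otimes M)_f\cong V\otimes M_f$. In particular $V\otimes{}$ preserves torsion-free modules and commutes with $\T$. By \eqref{eq:TVerma}, $\T$ also commutes with block projections. Hence $\Theta$ commutes with $\bT$. It follows that, for $y$ and $z$ extremal with respect to $W_2$, the left-hand side of \eqref{eq:goal} is the same for $\nu_1$ and for $\nu_2$.

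It remains to link $\nu$ to a regular weight. In case $(-)$ use the pair $(\nu_1,\nu_2)=(\nu-\rho,\nu)$.

In case $(+)$ choose an integral weight $\eta$ of positive level with $\langle\eta,\alpha_s\che\rangle=0$ for $s\in W_0$ and $\langle\eta,\alpha_s\che\rangle>0$ for the other $s\in S$. These conditions have rational coefficients, so it suffices to solve them over $\mathbb R$. If $\kappa\in\Q_{>0}$, the real part of $\nu$ is a solution. If $\kappa\notin\Q$, they are solvable because $K$ and the $\alpha_s\che$ are linearly independent. An integral weight of positive level is $\widehat W$-conjugate to a dominant one. So for large $n$ we may use the pairs $(\nu,\nu+n\eta)$ and $(\nu+\rho,\nu+n\eta)$. As $\nu+\rho$ is regular, \eqref{eq:goal} holds in general.

\subsection{End of the Proof}
Put $M=H^i(\bT L_y)$, so that $H^i_+(L(\lam))\cong\bH(M)$ by Theorem \ref{Th:twist}. By \eqref{eq:goal}, $M$ has finite multiplicities. If $\kappa\notin\Q_{>0}$, then $M$ has finite length, and Main Theorem \ref{M1} follows from Proposition \ref{Pro:H}.

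Let $\kappa\in\Q_{>0}$. The elements $\mu$ of $W\nu$ have the same norm, so only finitely many of them have the real part of $\langle\mu,\xi\rangle$ above a given bound. Thus $M$ has a finite filtration in which each factor is either irreducible or has all its $\xi$-eigenvalues below that bound. As $\xi$ is bounded above on $\F$, factors of the second kind do not contribute to a given homogeneous subspace of $\bH(M)$ when the bound is low enough. Again Proposition \ref{Pro:H} completes the proof.\qed

\section{Vanishing and Irreducibility}\label{s:M2}

In Sections \ref{ss:v+}--\ref{ss:irr} the weight $\lam$ is regular. Let ${}^JW$ be the set of $z$ which are shortest in $W_Jz$. Condition (c) of Main Theorem \ref{M2} need only be tested for $x\in{}^JW$. The implication (a)$\Rightarrow$(b) is trivial, and we prove (b)$\Rightarrow$(c)$\Rightarrow$(a).

\subsection{The Vanishing Criterion in Case $(+)$}\label{ss:v+}
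Let $w_J$ be the longest element of the finite group $W_J$, and put $B_J=B_{w_J}$.

\begin{Pro}\label{Pro:linear}
For $z\in{}^JW$ the complex $Y_z=C_wB_JC'_z$ is linear.
\end{Pro}

\begin{proof}
Give a summand $B_x(m)$ in degree $n$ the \emph{defect} $m-n$. Let $\mathcal K^{\ge}$, respectively $\mathcal K^{\le}$, be the class of complexes whose minimal complex has only summands of defect $\ge0$, respectively $\le0$. Both classes are closed under extensions, and their intersection is the class of linear complexes. By (S2), tensor product with $C_s$ on either side preserves $\mathcal K^\ge$, and tensor product with $C'_s$ on either side preserves $\mathcal K^\le$.

We first show that $B_JC'_z$ is linear. It lies in $\mathcal K^\le$ by the preceding remark. By (S3), $B_x$ is an extension of $C'_x$ and of a complex whose summands are shifts of $B_u$, $u<x$, of defect $1$. By induction, $B_J$ is an iterated extension of complexes $C'_u(a)[b]$ with $u\in W_J$ and $a+b\ge0$. As $C'_uC'_z\simeq C'_{uz}$ is linear, $B_JC'_z$ lies in $\mathcal K^\ge$ too.

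By \eqref{eq:wmin}, $w$ is shortest in $wW_J$. Applying duality and exchanging left and right, we see that $C_wB_J$ is linear as well. Hence
\[
Y_z=C_w(B_JC'_z)\in\mathcal K^\ge,\qquad Y_z=(C_wB_J)C'_z\in\mathcal K^\le.\qedhere
\]
\end{proof}

All terms of $Y_z$ live in internal degrees congruent to $\ell+\ell(w_J)+\ell(z)$ modulo $2$. So (S1) fixes the parity of $m$ for a summand $B_y(m)$. By Proposition \ref{Pro:linear} and \eqref{eq:hy}, $h^\bullet_y(Y_z)$ is then concentrated in degrees of one parity.

The coefficient of $b_y$ in an element $\sum a_xx$ of $\Z[W]$ is $\sum a_xn_y(x)$, by the definition of the inverse Kazhdan-Lusztig polynomials. The class of $Y_z$ is $\sum_{u\in W_J}wuz$. We conclude that
\begin{equation}\label{eq:par+}
\sum_i\dim h^i_y(Y_z)=\Bigl|\sum_i(-1)^i\dim h^i_y(Y_z)\Bigr|=\Bigl|\sum_{u\in W_J}n_y(wuz)\Bigr| .
\end{equation}

The complex $B_JC'_z$ involves only $B_x$ with $x\in Z$ and $x\le w_Jz$, and $B_{w_Jz}$ occurs in it exactly once. So, up to grading shifts, the $B_JC'_z$ with $z\in{}^JW$ and the $B_x$ with $x\in Z$ generate the same triangulated subcategory.

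Assume (b). By Main Theorem \ref{M1}, the Euler characteristic of $h^\bullet_y(C_wB_x)$ is zero for all $x\in Z$. Then so is that of each $h^\bullet_y(Y_z)$, which is (c). Assume (c). Then $h^\bullet_y(Y_z)=0$ for all $z\in{}^JW$ by \eqref{eq:par+}. Hence $h^\bullet_y(C_wB_x)=0$ for all $x\in Z$, and Main Theorem \ref{M1} gives (a).

\subsection{The Vanishing Criterion in Case $(-)$}\label{ss:v-}
Here $Z={}^JW$. We work in the $B$-equivariant derived category of $X$. Let $\mathcal N$ consist of the complexes whose perverse cohomology has no composition factor $\IC_z$ with $z\in Z$. This is the triangulated subcategory generated by the pull-backs along the $\pi_s$, $s\in J$. It is stable under convolution on the right. Put $Y=\nabla_{w\inv}\star\IC_y$. By Section \ref{ss:neg}, condition (a) says that $Y\in\mathcal N$.

For $z\in Z$ let $\iota_z$ be the inclusion of the locally closed set $\bigcup_{u\in W_J}X_{uz}$. For a complex $Y'$ let $\epsilon_z^i(Y')$ be the multiplicity, in ${}^pH^i(\iota_z^!Y')$, of the simple perverse sheaf supported on $X_z$. These numbers have the following properties.
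\begin{itemize}
\item $Y'\in\mathcal N$ if and only if all $\epsilon^i_z(Y')$ vanish. Indeed, $\iota_z^!$ and $\iota_{z*}$ preserve the class of pull-backs along $\pi_s$ for $s\in J$, and $Y'$ is an iterated extension of the $\iota_{z*}\iota_z^!Y'$.
\item $\epsilon_z^i(\nabla_x)$ is $1$ if $i=0$ and $x\in W_Jz$, and is $0$ otherwise. This is clear for $x\in Z$. For $s\in J$ and $sx>x$, the cone of $\nabla_{sx}\to\nabla_x$ lies in $\mathcal N$ by \eqref{eq:nabla}, which gives the general case.
\end{itemize}

\begin{Pro}\label{Pro:par-}
$\epsilon^i_z(Y)=0$ unless $i\equiv\ell+\ell(y)+\ell(z)\pmod 2$.
\end{Pro}

\begin{proof}
For $p\in\Z/2\Z$ let $\mathcal E_p$ be the closure under extensions of $\mathcal N$ and of the objects $\nabla_z[j]$ with $z\in Z$ and $j+\ell(z)\equiv p$. On $\mathcal E_p$ the function $\epsilon^i_z$ vanishes unless $i\equiv p+\ell(z)$. We claim that $\mathcal E_p\star\IC_t\subset\mathcal E_{p+1}$ for $t\in S$. Let $z\in Z$.

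If $zt>z$ and $zt\in Z$, then \eqref{eq:nabla} exhibits $\nabla_z\star\IC_t$ as an extension of $\nabla_z[-1]$ and $\nabla_{zt}$.

If $zt>z$ and $zt\notin Z$, then $zt=sz$ for some $s\in J$, by Deodhar's lemma. Now $\nabla_z\star\IC_t$ is the $*$-extension of a shifted constant sheaf on $X_z\cup X_{sz}$. It is a pull-back along $\pi_s$, so it lies in $\mathcal N$.

If $zt<z$, then $zt\in Z$ and $\nabla_z\star\IC_t\cong\nabla_{zt}\star\IC_t[1]$, so the first case applies.

This proves the claim. By \eqref{eq:wmin}, $w\inv\in Z$. By the decomposition theorem, $Y$ is a direct summand of $\nabla_{w\inv}\star\IC_{t_1}\star\cdots\star\IC_{t_n}$, where $y=t_1\cdots t_n$ is reduced. The latter object lies in $\mathcal E_{\ell+\ell(y)}$.
\end{proof}

In the Grothendieck group, $[\IC_y]=\sum_xn_y(x)[\nabla_x]$, and so $[Y]=\sum_xn_y(wx)[\nabla_x]$. Proposition \ref{Pro:par-} gives
\[
\sum_i\epsilon^i_z(Y)=\Bigl|\sum_i(-1)^i\epsilon^i_z(Y)\Bigr|=\Bigl|\sum_{u\in W_J}n_y(wuz)\Bigr| .
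\]
Condition (b) says that $[Y]$ is a combination of classes of objects of $\mathcal N$. So it makes the middle term vanish for all $z$, which gives (c). Condition (c) makes the left-hand side vanish for all $z$, which gives $Y\in\mathcal N$, that is, (a). Main Theorem \ref{M2} (i) is proved.\qed

\subsection{The Irreducibility Criterion}\label{ss:irr}
We prove Main Theorem \ref{M2} (ii). Here $Z=W$. The condition in the theorem says that $L_y$ is $s$-finite for all $s\le w$.

If this holds, then at each integral step of \eqref{eq:chain} the module is $f$-torsion, so $\tau_sL_y\cong L_y[1]$. Thus $\bT L_y\cong L_y^{\Sn}[\ell]$, and the cohomology is $\bL[wy\nu]$ in degree $-\ell$.

Conversely, suppose that the total cohomology is irreducible. Then exactly one of the numbers $m^i_{y,z}$ is non-zero, and it equals $1$. Let $z$ be its index. Taking Euler characteristics as in Sections \ref{ss:v+} and \ref{ss:v-}, we get
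\[
n_y(wx)=\pm n_z(x)\qquad\text{for all }x\in W .
\]
Let $U$ be the support of $n_y$. Kazhdan-Lusztig polynomials and their inverses have non-negative coefficients \cite{EW}, and constant term $1$ on Bruhat intervals. So $U=\{x;\ x\ge y\}$ in case $(+)$ and $U=\{x;\ x\le y\}$ in case $(-)$. The set $w\inv U$ has the same form, with $z$ in place of $y$. Thus $U$ and $w\inv U$ are both upper sets or both lower sets.

Let $t$ be a reflection with $tw<w$. For any $x$, we have $tx>x$ if and only if $w\inv tx<w\inv x$. It follows that $tU=U$. These reflections generate the subgroup generated by the $s\in S$ with $s\le w$. So $sy\in U$ for all such $s$, which says that $L_y$ is $s$-finite.\qed

\subsection{Examples}

\begin{Ex}
Let $w=s\in S$. For $\sg=\mathfrak{sl}_3$ we have $|I|=1$, so this case and $w=1$ account for all weights. By (S2), Main Theorem \ref{M1} reads as follows. If $L_y$ is $s$-finite, the cohomology is $\bL[sy\nu]$ in degree $-1$ when $y\in Z$, and is zero otherwise. If $L_y$ is not $s$-finite, the cohomology lies in degree $0$. For $z\in Z$, the multiplicity of $\bL[sz\nu]$ in it is $\mu(y,z)$ when $L_z$ is $s$-finite, and $\delta_{y,z}$ when it is not.
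\end{Ex}\begin{Ex}\label{Ex:sing}
Let $\sg=\mathfrak{sl}_4$ and $\kappa\notin\Q$. Put
\[
\alpha_1=\varepsilon_4-\varepsilon_2+\delta,\qquad
\alpha_2=\varepsilon_2-\varepsilon_3+\delta,\qquad
\alpha_3=\varepsilon_3-\varepsilon_1+\delta,
\]
and choose $\lam$ so that $\lam+\rho$ takes the values $0,1,0$ on $\alpha_1\che,\alpha_2\che,\alpha_3\che$. Then $\Delta(\lam)$ has type $A_3$ with these simple roots, and $\lam+\rho=\nu$ is dominant and singular. Write $r_j$ for the reflection in $\alpha_j$. We have
\[
I\cap\Delta(\lam)=\{\alpha_1,\alpha_3\},\qquad I_0\cap\Delta(\lam)=\{\alpha_1+\alpha_2+\alpha_3\}.
\]
Thus $w=y=r_1r_3$ and $J=\{r_2\}$.

One element of $Z$ is $z_0=r_2r_1r_3$. Each of the other three has two non-commuting left descents. For an element $x$ with that property, Lusztig's $a$-function satisfies $a(x)\ge3>2=a(y)$, so $B_y$ does not occur in any product $B'B_x$. Hence only $z_0$ can contribute. By (S2),
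\[
C_{r_3}B_{z_0}=\bigl[B_{z_0}(-1)\to B_y\oplus B_{r_3z_0}\bigr].
\]
Now apply $C_{r_1}$. The summand $B_{r_3z_0}$ produces no copy of $B_y$, again by the $a$-function. The summand $B_y$ produces $B_y(1)$ in degree $0$. The summand $B_{z_0}(-1)$ produces one copy of $B_y(-1)$, in degree $-1$. These two copies have different shifts and cannot cancel. Therefore
\[
H^0_+(L(\lam))\cong H^{-1}_+(L(\lam))\cong\bL[wz_0\nu],
\]
and $H^i_+(L(\lam))=0$ for all other $i$. So condition (b) of Main Theorem \ref{M2} holds and condition (a) does not. The example also shows that the reduction of a dominant weight need not be concentrated in one degree unless the weight is regular.
\end{Ex}

\end{document}
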